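# The Classification of BPS Wilson Surfaces in Six Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Killing spinor equation for Wilson Surfaces of the Euclidean six-dimensional $(2,0)$ theory, allowing for arbitrary shape, arbitrary real scalar coupling and all 32 supercharges. Up to conformal transformations and R-symmetry rotations, the local solutions fall into six classes. Four of them were constructed by Drukker and Trépanier. The other two are new: pseudoholomorphic curves in the octonionic six-sphere, and Legendrian surfaces in the five-sphere coupled to the scalars through their Legendrian angle. We also prove that a smooth connected BPS surface preserves 1, 2, 3, 4 or 16 supercharges, and that all these values occur.

## 1 Introduction

In the six-dimensional $(2,0)$ theory the role of Wilson loops is played by Wilson Surfaces (WS). For one tensor multiplet in Euclidean signature they read

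$$W[\Sigma,n]=\exp\int_\Sigma\left(iB-n^I\Phi_I\,\mathrm{vol}_\Sigma\right)\tag{1.1}$$

where $\Sigma$ is an oriented surface and $n:\Sigma\to S^4$ is the coupling to the five scalars. The supercharges preserved by (1.1) are the solutions of a Killing spinor equation on $\Sigma$. The same equation is the BPS condition used in the interacting theories [1, 2, 3].

For Wilson loops in $\mathcal N=4$ SYM theory the analogous equation has been solved. After large families of BPS loops were found [4, 5], Dymarsky and Pestun classified them by starting from the preserved supercharge [6]. The loops generated by the square of the supercharge were worked out in [7].

Less is known for surfaces. Cremonini, Grassi and Penati [8] derived the Killing spinor equation from superspace and proposed it as a way to classify WS by the number of preserved supercharges. They studied particular ansätze and left the systematic analysis open. The most extensive results are those of Drukker and Trépanier [3]. They constructed four classes of solutions, called $\mathbb R$, $\mathbb C$, $\mathbb H$ and S, which include earlier examples from [1, 9], but did not attempt a full classification. These classes underlie the later holographic computations in [10, 11].

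In this paper we find the general solution. We show that the list of [3] misses two classes, and that it is complete once these are added. We then determine the possible numbers of preserved supercharges. They are 1, 2, 3, 4 and 16, so in particular no smooth connected WS preserves exactly a quarter of the 32 supercharges.

From [6, 7] we borrow the idea of organizing the problem around the square of the supercharge. The main new ingredient is a pair of algebraic relations between the extrinsic curvature of $\Sigma$ and the derivative of $n$. Throughout, surfaces are bosonic, real, smooth and immersed, and supercharges are complex, as in [3].

The paper is organized as follows. In section 2 we write the equation in twistor form and derive its first consequences. Section 3 presents the six classes, and section 4 proves that there are no others. In section 5 we count supercharges, and section 6 contains our conclusions. Appendix A proves some properties of twistors. Appendix B treats the case without scalar coupling, which has solutions only in Minkowski signature.

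## 2 Twistors and the Killing Spinor Equation

We represent a point $(z_1,z_2,z_3)$ of $\mathbb R^6=\mathbb C^3$ by the bivector

$$x=\begin{pmatrix}0&z_1&z_2&z_3\\-z_1&0&\bar z_3&-\bar z_2\\-z_2&-\bar z_3&0&\bar z_1\\-z_3&\bar z_2&-\bar z_1&0\end{pmatrix},\qquad xx^\dagger=|x|^2,\qquad \mathrm{Pf}\,x=|x|^2\tag{2.1}$$

Rotations act as $x\to UxU^T$ with $U\in SU(4)$, and the scalar product is proportional to the wedge product of bivectors. We add a point at infinity, so that affine subspaces count as round spheres. We call $\Sigma$ *round* if it lies in a round $S^2$.

Chiral conformal Killing spinors, or *twistors*, are the functions $\psi=\omega+x\pi$ with $\omega,\pi\in\mathbb C^4$. They form a spinor representation $\mathbb T=\mathbb C^8$ of $\mathfrak{so}(7,1)$, with invariant product $(\psi,\psi')=\omega^T\pi'+\pi^T\omega'$. The functions $1,x^\mu,|x|^2$ span the vector representation $\mathbb V=\mathbb R^{7,1}$, and $\psi^\dagger\psi'$ belongs to $\mathbb V_{\mathbb C}$.

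The bivector $\psi\wedge\psi'$ is a complex conformal Killing vector. Under the standard isomorphism $\Lambda^2\mathbb T=\mathfrak{so}(8,\mathbb C)$ it acts on twistors as

$$\chi\mapsto(\psi',\chi)\,\psi-(\psi,\chi)\,\psi'\tag{2.2}$$

Let $e_1,\dots,e_4$ be the standard basis of $\mathbb C^4$. We will use three properties, proved in appendix A.

- **(T1)** A nonzero null twistor has exactly one zero, and becomes constant when the zero is sent to infinity. A non-null twistor has no zero and is conformally equivalent to a multiple of $e_1+xe_1$.
- **(T2)** Let $\xi\neq0$ be a complex conformal Killing vector of rank at most 4 on $\mathbb T$, vanishing on a surface which is not round. Then the surface lies in a round $S^3$, and $\xi$ is a nilpotent element of the transverse $\mathfrak{so}(3,\mathbb C)$. Its rank is exactly 4, with image $\mathbb C^4\otimes u$ in the decomposition $\mathbb T=\mathbb C^4\otimes\mathbb C^2$ under $\mathfrak{so}(4,1)\oplus\mathfrak{so}(3)$. In particular, two twistors which are pointwise proportional on such a surface are linearly dependent.
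- **(T3)** Each round $S^5$ defines an antilinear map $j$ on $\mathbb T$ with $j^2=-1$, covering the reflection in $S^5$. On $S^5$ the spinors $\psi$ and $j\psi$ are orthogonal and have equal norm.

A supercharge is a $4\times4$ matrix $\epsilon(x)=\epsilon_0+x\eta$, whose columns $\psi_A$ are twistors labelled by a $USp(4)$ index. We denote by $\Omega$ the symplectic matrix and by $\rho_I$ the Hermitian $SO(5)$ gamma matrices, with $\rho_I\Omega=\Omega\rho_I^T$. For an oriented orthonormal tangent frame $t_1,t_2$, the Killing spinor equation is

$$T\epsilon=\epsilon N\quad\text{on }\Sigma,\qquad T=i\,t_1t_2^\dagger,\qquad N=n^I\rho_I\tag{2.3}$$

This is eq. (1.2) of [3], up to the sign convention for $n$. It is the Euclidean superconformal form of the condition in section 5.2 of [8], and it is conformally covariant. We call $\mathcal S$ its space of solutions, and say that $(\Sigma,n)$ is BPS if $\mathcal S\ne0$.

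Both $T$ and $N$ are traceless Hermitian involutions. The map $v\mapsto TvT^T$ is $+1$ on tangent vectors and $-1$ on normal vectors.

### 2.1 Differentiating the equation

Set $\tau=i\sigma_2$, so that $\tilde m=\tau m^T\tau^{-1}$ is the adjugate of a $2\times2$ matrix $m$. At a given point of $\Sigma$ we choose bases and a holomorphic coordinate such that, in $2\times2$ blocks,

$$T=N=\mathrm{diag}(1,-1),\quad\Omega=\mathrm{diag}(\tau,\tau),\quad\partial x=\mathrm{diag}(\tau,0),\quad\bar\partial x=\mathrm{diag}(0,\tau)$$

Equation (2.3) then says that $\epsilon=\mathrm{diag}(\epsilon_+,\epsilon_-)$ at that point. The derivatives of the two involutions are off-diagonal,

$$\partial T=2\begin{pmatrix}0&\mu\\\kappa&0\end{pmatrix},\qquad\partial N=2\begin{pmatrix}0&\tilde\beta\\\beta&0\end{pmatrix},\qquad\partial n\cdot\partial n=4\det\beta\tag{2.4}$$

Differentiating $T\partial x=\partial x$ and $T\bar\partial x=-\bar\partial x$ gives $\kappa\tau=(\partial^2x)_{-+}$ and $\mu\tau=-(\partial\bar\partial x)_{+-}$. Thus $\mu$ is the mean curvature and $\kappa$ is the traceless second fundamental form. A connected surface is round exactly when $\kappa\equiv0$.

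The two derivatives of (2.3) are

$$\partial T\,\epsilon-\epsilon\,\partial N=\partial x\,\eta\,(N-1),\qquad\bar\partial T\,\epsilon-\epsilon\,\bar\partial N=\bar\partial x\,\eta\,(N+1)$$

Their off-diagonal blocks give

$$\kappa\epsilon_+=\epsilon_-\beta,\qquad\kappa^\dagger\epsilon_-=\epsilon_+\beta^\dagger\tag{2.5}$$

$$\tau\eta_{+-}=\epsilon_+\tilde\beta-\mu\epsilon_-,\qquad\tau\eta_{-+}=\mu^\dagger\epsilon_+-\epsilon_-\tilde\beta^\dagger\tag{2.6}$$

Define $h=\epsilon^\dagger\epsilon=\mathrm{diag}(h_+,h_-)$. Combining the first relation in (2.5) with the adjoint of the second, we obtain

$$h_-\beta=\beta h_+,\qquad\kappa\,\epsilon_+\epsilon_+^\dagger=\epsilon_-\epsilon_-^\dagger\,\kappa\tag{2.7}$$

### 2.2 The square of a supercharge

The square of $\epsilon$ consists of a complex conformal Killing vector and a constant complex R-symmetry generator,

$$K=\epsilon\,\Omega\,\epsilon^T,\qquad R=\Omega q,\qquad q_{AB}=(\psi_A,\psi_B)=(\epsilon^T\eta+\eta^T\epsilon)_{AB}$$

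For $\epsilon\in\mathcal S$ they satisfy, on $\Sigma$,

$$K=\det\epsilon_+\,\partial x+\det\epsilon_-\,\bar\partial x,\qquad\partial_KN=[N,R]\tag{2.8}$$

The first identity is immediate. To check the second we set $\mu=0$ at the given point by a conformal transformation. Then (2.6) gives

$$R_{+-}=\tau(\epsilon_+^T\eta_{+-}+\eta_{-+}^T\epsilon_-)=\det\epsilon_+\,\tilde\beta+\det\epsilon_-\,\beta^\dagger=\tfrac12(\partial_KN)_{+-}$$

Both sides of the identity are off-diagonal combinations of the $\rho_I$, so this block determines them.

Let $\mathfrak g\subset\mathfrak{so}(7,1)\oplus\mathfrak{so}(5)$ be the real symmetry algebra of $(\Sigma,n)$. It consists of the pairs $(\xi,r)$ with $\xi$ tangent to $\Sigma$ and $\partial_\xi N=[N,r]$, and it acts on $\mathcal S$. Equation (2.8) says that $(K,R)\in\mathfrak g_{\mathbb C}$.

By (2.2), $K$ acts on twistors as $\chi\mapsto\psi_A\Omega^{AB}(\psi_B,\chi)$. Its image lies in the span of the columns, so its rank is at most 4, and it acts on $\epsilon$ itself as $\epsilon\mapsto\epsilon R$.

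Let $\pm a,\pm b,0$ be the eigenvalues of $R$ on $\mathbb C^5$. Since $K$ and $R$ are products of the same two maps in opposite orders, $K$ has eigenvalues $\frac12(\pm a\pm b),0,0,0,0$ on $\mathbb T$. By triality, eigenvalues $\pm s_1,\dots,\pm s_4$ on $\mathbb T$ correspond to eigenvalues $\frac12(\pm s_1\pm s_2\pm s_3\pm s_4)$ on $\mathbb V$, with a fixed parity of signs. Therefore

$$\mathrm{spec}_{\mathbb V}K=\{\pm a/2,\ \pm b/2\},\quad\text{each counted twice}\tag{2.9}$$

## 3 Six Classes of BPS Surfaces

The six classes are listed below. In each case the space containing $n$ is embedded in the R-symmetry space $\mathbb R^5$ by a fixed isometry. For type $\mathbb R$ the orientation of this isometry is tied to the chirality convention.

| Type | Surface | Scalar coupling |
|---|---|---|
| $\mathbb R$ | locally $\gamma\times\mathbb R$, with $\gamma\subset\mathbb R^5$ any curve | unit tangent of $\gamma$ |
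| $\mathbb C$ | holomorphic curve in $\mathbb C^3$ | constant |
| $\mathbb H$ | any surface in $\mathbb R^4$ | normalized self-dual part of $t_1\wedge t_2$ |
| S | any surface in $S^3\subset\mathbb R^4$ | unit normal of $\Sigma$ in $S^3$ |
| $\mathbb O$ | pseudoholomorphic curve in $S^6\subset\mathrm{Im}\,\mathbb O$ | constant |
| $\Lambda$ | Legendrian surface in $S^5\subset\mathbb C^3$ | $(\cos\phi,\sin\phi)$, with $\phi$ the Legendrian angle |

The first four are shown to be BPS in [3]. For instance, type $\mathbb H$ in the plane $z_1=0$ preserves $\epsilon=(e_1,e_2,0,0)$. Whenever we write two columns followed by zeros, we use a basis with $\rho_i=\mathrm{diag}(\sigma_i,-\sigma_i)$ for $i=1,2,3$. We now discuss the last two classes.

### 3.1 Pseudoholomorphic curves

A nonzero chiral spinor $\psi$ defines an orthogonal complex structure, whose $(1,0)$ vectors are $\psi\wedge\mathbb C^4$. The equation $T\psi=\psi$ is equivalent to $\partial x\wedge\psi=0$, so it says that the tangent plane is a complex line. The equation $T\psi=-\psi$ says the same with reversed orientation.

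For $\psi=e_1$ we obtain the complex structure of $\mathbb C^3$. The chiral half of a real Killing spinor on the round $S^6$ is a twistor without zeros. It defines the nearly Kähler structure $J_yw=y\times w$ given by the octonionic cross product [12]. By (T1), every non-null twistor is conformally equivalent to a multiple of this one.

Now take a $J$-holomorphic curve with constant $n$. Placing this twistor in either of the two columns with the matching eigenvalue of $N$ solves (2.3). Therefore type $\mathbb O$ preserves at least two supercharges.

### 3.2 Legendrian surfaces

A surface in the unit sphere $S^5$ is Legendrian if $\sum_k\bar z_k\,dz_k$ vanishes on it. The exterior derivative of this form then vanishes too, so $(z,t_1,t_2)$ is a unitary frame of $\mathbb C^3$. The Legendrian angle is defined by $e^{i\phi}=\det(z,t_1,t_2)$.

Consider the $SU(3)$-invariant twistors

$$\psi_1=e_1,\qquad\psi_2=-xe_1=(0,z_1,z_2,z_3)^T\tag{3.1}$$

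Using $SU(3)$ we may take $z=(1,0,0)$, $t_1=(0,1,0)$ and $t_2=(0,0,e^{i\phi})$. Then $\psi_2=e_2$, $t_2^\dagger e_1=e^{-i\phi}e_4$ and $t_1e_4=-e_2$. It follows that

$$T(\psi_1,\psi_2)=(\psi_1,\psi_2)\,(-\sin\phi\,\sigma_1-\cos\phi\,\sigma_2)\tag{3.2}$$

Up to a fixed isometry this is the coupling in the table. Hence *every Legendrian surface is BPS*, with $\epsilon=(\psi_1,\psi_2,0,0)$. The unbroken $SO(3)$ R-symmetry completes $\epsilon$ to a doublet. This class is a five-dimensional counterpart of the Lagrangian subclass of type $\mathbb H$ found in [3].

### 3.3 Anomalies

Both new classes contain many closed surfaces [13, 14], whose conformal anomaly is easily computed. The anomaly density is [2, 3]

$$\mathcal A=\frac1{4\pi}\left[a_1\mathcal R^\Sigma+c\left(|\nabla n|^2-H^2-4\,\mathrm{tr}P\right)\right]$$

Here $H$ is the mean curvature vector, $P$ is the pulled-back Schouten tensor, and $a_1,c$ depend on the theory and on the representation.

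For type $\mathbb O$ we use the unit $S^6$, where $\mathrm{tr}P=1$ and pseudoholomorphic curves are minimal [13]. For type $\Lambda$ we use flat space. The cone over $\Sigma$ is Lagrangian, with mean curvature $J\nabla\phi$ [15], so $H^2=|\nabla\phi|^2+4$. In both cases

$$\int_\Sigma\mathcal A\;\mathrm{vol}_\Sigma=a_1\chi(\Sigma)-\frac c\pi\,\mathrm{Area}(\Sigma)\tag{3.3}$$

## 4 The General Solution

In this section we prove our main result.

> **Classification.** Let $(\Sigma,n)$ be a smooth BPS surface. Every point of an open dense subset of $\Sigma$ has a neighborhood which, after a conformal transformation, is of type $\mathbb R$, $\mathbb C$, $\mathbb H$, S, $\mathbb O$ or $\Lambda$. If $(\Sigma,n)$ is connected and real analytic, the whole surface is of one of these types.

The second statement follows from the first by analytic continuation. For the first, it suffices to find a piece of one of the six types inside any open set. We may therefore shrink $\Sigma$ freely.

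We first shrink it to a connected set for which $\mathcal S$, $\mathfrak g$, the smallest round sphere containing $\Sigma$ and the linear span of $n$ do not change under further shrinking. This is possible because their dimensions are bounded and vary monotonically. We then distinguish five cases, each assuming that the previous ones do not apply.

### 4.1 Constant coupling

For constant $n$, in an eigenbasis of $N$ the columns of $\epsilon$ separately solve $T\psi=\pm\psi$. By (T1) and section 3.1, the surface is of type $\mathbb C$ if $\psi$ is null and of type $\mathbb O$ otherwise.

Let $m_\pm$ be the number of independent solutions of $T\psi=\pm\psi$, so that $\dim\mathcal S=2(m_++m_-)$. For a plane $m_\pm=4$. If $\Sigma$ is not round, (2.5) with $\beta=0$ confines these solutions to the kernel of $\kappa\neq0$, or of $\kappa^\dagger$. They are then pointwise proportional, and (T2) gives $m_\pm\le1$.

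### 4.2 Round surfaces

Let $\Sigma$ lie in the plane $z_2=z_3=0$, with $n$ not constant. Now the rows of $\epsilon$ decouple. Each of the first two has the form $\lambda=\lambda_0+z_1\lambda_1$ and obeys $\lambda N=\lambda$. The last two behave in the same way, with $\bar z_1$ and $-N$ in place of $z_1$ and $N$.

Take a solution with a single nonzero row. Then $n_I=\pm\lambda\rho_I\lambda^\dagger/\lambda\lambda^\dagger$, so $\lambda_0$ and $\lambda_1$ are independent. A Möbius transformation makes them orthonormal up to scale, and $n$ becomes an affine function of the point $y$ of the unit sphere $S^2$.

One of $\epsilon_\pm$ vanishes, so (2.5) gives $\det\beta=0$ and $n$ is conformal. Its linear part is therefore a multiple of an isometry. Since $|n|=1$, we find

$$n=(\cos\theta\;y,\ \sin\theta),\qquad0\le\theta<\pi/2$$

For $\theta=0$ this is the Gauss map of $S^2\subset\mathbb R^3$, which is of type $\mathbb H$. Otherwise it is the normal of the sphere $(\sin\theta\,y,-\cos\theta)\subset S^3$, which is of type S.

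Each row has at most one solution up to scale. Indeed, two pointwise independent solutions would form an invertible $\epsilon_\pm$ with $\epsilon_\mp=0$, and (2.5) would give $\beta=0$. If instead $\lambda'=f\lambda$, then $f$ and $z_1f$ are both affine in $z_1$, so $f$ is constant. Hence $\dim\mathcal S\le4$.

### 4.3 Couplings in a great two-sphere

From now on $\Sigma$ is not round and $n$ is not constant. Suppose that $n_4=n_5=0$. Then $\mathcal S=\mathcal S_1\oplus\mathcal S_2$, according to whether the first or the last two columns are used. An $SO(5)$ rotation exchanges the two cases, so we study

$$T(\psi_1,\psi_2)=(\psi_1,\psi_2)\,\vec n\cdot\vec\sigma\tag{4.1}$$

In a nonzero solution $\psi_1$ and $\psi_2$ are linearly independent, since otherwise $\vec n\cdot\vec\sigma$ would have a constant left eigenvector. By (T2) they are pointwise independent on a dense open set. The vector $\xi=\psi_1\wedge\psi_2$ satisfies $T\xi T^T=-\xi$, so it is normal to $\Sigma$.

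Here $K=0$, because $\Omega$ pairs the first two columns with the last two. By (2.8), $[N,R]=0$. This means that the $2\times2$ symmetric form $q$ vanishes between the two eigenvectors of $\vec n\cdot\vec\sigma$. Writing $\tau q=\vec r\cdot\vec\sigma$ with constant $\vec r\in\mathbb C^3$, the condition is $\vec r\cdot\vec n=0$.

*If $q=0$, the surface lies in a round $S^4$.* By (T1) we can take $\psi_1=e_1$. If $\psi_2$ is also constant, $\xi$ is a constant null vector and $\Sigma$ lies in an affine $\mathbb R^4$. Otherwise we move the zero of $\psi_2$ to the origin. Since $q_{12}=0$, we can rotate it to $\psi_2\propto xe_2$. The condition $\xi\wedge dx=0$ then reads $\bar z_2d\bar z_3-\bar z_3d\bar z_2=0$, so $[z_2:z_3]$ is constant.

*If $q\ne0$, the surface lies in a round $S^5$.* Since $n$ is not constant, $\vec r$ is real up to a phase. After a rotation we have

$$n_3=0,\qquad q_{11}=q_{22}=0,\qquad q_{12}\ne0\tag{4.2}$$

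Both twistors are null, and their zeros differ because $q_{12}\neq0$. We send the zeros to $\infty$ and $0$. Equation (4.1) implies $|\psi_1|=|\psi_2|$, which now says that $|x|$ is constant.

In both cases we can choose a round $S^5\supset\Sigma$ and use the map $j$ of (T3). It anticommutes with $T$, as shown in appendix A. Since $\tau\bar\sigma_i\tau^{-1}=-\sigma_i$, the antilinear involution

$$(\psi_1,\psi_2)\mapsto(-j\psi_2,\ j\psi_1)$$

preserves (4.1). We may thus choose a nonzero solution with $\psi_2=j\psi_1$, a condition which is preserved by $SU(2)$ rotations of the columns. The discussion above applies to this solution too, so we can assume that $\psi_1$ is null.

Suppose that its zero lies on $S^5$. It is then also the zero of $\psi_2$. Sending it to infinity makes the two twistors constant, orthogonal and of equal norm. Up to scale and rotation they are $(e_1,e_2)$, and the surface is of type $\mathbb H$.

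Otherwise the two zeros are mirror images in $S^5$. We send them to $\infty$ and $0$ in such a way that $S^5$ becomes the unit sphere, with $\psi_1=e_1$ and $\psi_2=x\pi$. Orthogonality on $S^5$ forces $\pi\propto e_1$, and equality of norms gives $|\pi|=1$. The phase of $\pi$ is absorbed by rotating $(n_1,n_2)$, and we arrive at (3.1). Finally $\xi\wedge dx\propto\sum_kz_kd\bar z_k$, so $\Sigma$ is Legendrian. By (3.2) it is of type $\Lambda$.

### 4.4 Supercharges whose square vanishes on the surface

From now on $n$ does not lie in a great $S^2$. Suppose that $K$ vanishes on an open subset of $\Sigma$ for some nonzero $\epsilon\in\mathcal S$.

This always happens when $\Sigma$ lies in a round $S^4$. In that case the rotation which fixes $S^4$ pointwise belongs to $\mathfrak g$, and we can choose $\epsilon$ of charge $\pm\frac12$ under it. Then $K$ has charge $\pm1$, so along $S^4$ it is normal to $S^4$. It is also tangent to $\Sigma$, so it vanishes there.

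The vector $K$ cannot vanish on all of $\mathbb R^6$. If it did, the rows of $\epsilon_0$ and $\eta$ would span an isotropic subspace for $\Omega$. Since $USp(4)$ is transitive on Lagrangian planes, we could write $\epsilon=(\psi_1,\psi_2,0,0)$. The last two columns of (2.3) would then give $n_4=n_5=0$.

Therefore (T2) applies. The surface lies in $S^3=\mathbb R^3\cup\infty$, and the columns of $\epsilon$ form a basis of $W=\mathbb C^4\otimes u$. On $\mathbb R^3$ the elements of $W$ have the form $(\omega+\vec x\cdot\vec\sigma\,\pi)\otimes u$, with two-component $\omega$ and $\pi$. Denoting by $\nu$ the unit normal of $\Sigma$, we have

$$T=\vec\nu\cdot\vec\sigma\otimes1,\qquad\epsilon\epsilon^\dagger=(f+\vec k\cdot\vec\sigma)\otimes uu^\dagger$$

Consider the Hermitian form $G=\sum_A\psi_A\otimes\bar\psi_A$. Under $\mathfrak{so}(4,1)$ it lies in $W\otimes\bar W=\mathbf 1\oplus\mathbf 5\oplus\mathbf{10}$. The function $f$ is its $\mathbf 5$ component, and the conformal Killing vector $\vec k$ of $\mathbb R^3$ is its $\mathbf{10}$ component.

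On $\Sigma$ the matrix $\epsilon\epsilon^\dagger$ commutes with $T$, so $\vec k$ is parallel to $\vec\nu$. Here $\kappa$ is a nonzero multiple of the identity, and the second relation in (2.7) gives $\vec k\cdot\vec\nu=0$. Thus $\vec k$ vanishes on a hypersurface of $\mathbb R^3$, and hence identically. The vector $f$ is timelike, because it is positive everywhere on $S^3$. We conclude that $G$ is invariant under the isometry group $Spin(4)$ of a round metric on $S^3$.

This group also preserves $K$, which is a transverse rotation. It therefore acts on the columns by unitary matrices preserving $\Omega$, that is, by R-symmetries. The representation is $(\mathbf 2,\mathbf 1)\oplus(\mathbf 1,\mathbf 2)$, so $\mathbb R^5$ decomposes as $\mathbb R^4\oplus\mathbb R$.

Equation (2.3) determines $n$ uniquely from the pair $(x,\nu)$, since $(n-n')\cdot\rho$ is invertible for $n\neq n'$. The group $Spin(4)$ is transitive on such pairs, so $n(x,\nu)$ exists for all of them and is equivariant. Invariance under the stabilizer of $(x,\nu)$ gives $n=(c_1\nu+c_2x,\ c_3)$ with constant $c_i$. Reversing $\nu$ reverses $T$ and hence $n$, so $c_2=c_3=0$. The surface is of type S.

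### 4.5 The remaining surfaces

We are left with the case in which $K\neq0$ on a dense open subset of $\Sigma$, for every nonzero $\epsilon\in\mathcal S$. In particular $\Sigma$ is not contained in a round $S^4$.

The algebra $\mathfrak g$ now acts faithfully on $\Sigma$. Indeed, an element acting trivially annihilates at least seven dimensions of $\mathbb V$ (see appendix A) and four of $\mathbb R^5$, so it is zero.

**Step 1.** *Some nonzero $\epsilon\in\mathcal S$ has $|\det\epsilon_+|=|\det\epsilon_-|$ on $\Sigma$.*

Assume the contrary, and work where the two moduli differ for a given $\epsilon$. By (2.8) the real and imaginary parts of $K$ are independent, so $\mathfrak g$ is transitive on $\Sigma$.

We have $\beta\neq0$ and $\det h_+\ne\det h_-$. By (2.7), $\beta$ is singular, so $n$ is a conformal immersion. Also by (2.7), $h_+$ and $h_-$ share an eigenvalue, so their traces differ. Since $h$ commutes with $N$, we obtain

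$$v_I\equiv\mathrm{tr}(h\rho_I)=(\mathrm{tr}\,h_+-\mathrm{tr}\,h_-)\,n_I,\qquad v\ne0\quad\text{on }\Sigma\tag{4.3}$$

As $n$ is an immersion, $\mathfrak g$ embeds in $\mathfrak{so}(5)$ and acts by isometries of the metric pulled back by $n$. It is thus a transitive algebra of Killing vectors on a surface, of compact type. The only possibilities are $\mathfrak{so}(3)$ and $\mathbb R^2$.

Let $\mathfrak g=\mathfrak{so}(3)$. After a conformal transformation it acts linearly on $S^6\subset\mathbb R^7$. A point of $\Sigma$ is fixed by an $\mathfrak{so}(2)$, so its orbit spans a sum of *distinct* integer spins. The nontrivial ones have total dimension at least 6, because $\Sigma$ is not in an $S^4$. This leaves only spin 3.

The weights on $\mathbb T$ are then $\frac12(\pm1\pm2\pm3)$, so $\mathbb T=\mathbf 7\oplus\mathbf 1$. Every nonzero element of $\mathfrak g_{\mathbb C}$ has rank 6 on this space. This is impossible, since $K$ has rank at most 4.

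Let $\mathfrak g=\mathbb R^2$. It is a Cartan subalgebra of $\mathfrak{so}(5)$, which we take to rotate the planes $12$ and $34$. Choose $\epsilon\in\mathcal S$ to be a common eigenvector of $\mathfrak g$. Its square is a nonzero element of the abelian algebra $\mathfrak g_{\mathbb C}$, with twice the weight of $\epsilon$. Hence the weight vanishes, and both $\epsilon$ and $v\in\mathbb V\otimes\mathbb R^5$ are invariant.

By our assumption (4.3) holds for this $\epsilon$ on some open set. The orbit of $n$ is two-dimensional, so $v_1+iv_2$ and $v_3+iv_4$ are both nonzero. They are eigenvectors of $K$ in $\mathbb V_{\mathbb C}$, with eigenvalues $a$ and $b$ up to sign. Comparing the one of larger modulus with (2.9) gives $a=b=0$. Then $R=0$, and since $\mathfrak g$ embeds in $\mathfrak{so}(5)$ also $K=0$. This contradiction proves Step 1.

**Step 2.** *Any such $\epsilon$ is conformally equivalent to a constant invertible matrix.*

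The real and imaginary parts of $K$ restrict to conformal vector fields on $\Sigma$. Hence $\det\epsilon_+/\overline{\det\epsilon_-}$ is holomorphic, and being of unit modulus it is constant. Multiplying $\epsilon$ by a phase we make $K$ real on $\Sigma$. By faithfulness $(K,R)$ is then a real element of $\mathfrak g$, and $a,b$ are imaginary. Every element of $\mathfrak{so}(7,1)$ has a real eigenvalue on $\mathbb V$, so by (2.9) we may take $b=0$.

Suppose that $a\ne0$, so that $R\propto\rho_1\rho_2$. Then $q$ is nondegenerate. The vector $K$ acts as $R$ on the span of the columns and as zero on its orthogonal complement, so it is diagonalizable. By (2.9) it is conjugate to the rotation of $z_2$ and $z_3$ by equal angles.

The two eigenspaces of this rotation in $\mathbb T$ with nonzero eigenvalue are $\langle e_1,xe_2\rangle$ and $\langle e_2,xe_1\rangle$. They are pointwise orthogonal by (2.1), and $\epsilon$ maps the two eigenspaces of $R$ onto them. Therefore $[h,R]=0$.

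Next, we take the adjugate of $h_-\beta=\beta h_+$ and use $\det h_+=\det h_-\ne0$. This gives $h_+\tilde\beta=\tilde\beta h_-$, so $h$ commutes with $dN$ as well as with $N$ and $R$.

Since $n$ is not in a great $S^2$, at a generic point $(n_1,n_2)\neq0$, and the vector $(n_3,n_4,n_5)$ spans at least two dimensions together with its derivatives. From $[R,N]$ and $[R,[R,N]]$ we see that $h$ commutes with $\rho_1$ and $\rho_2$. From $N$ and $dN$ it then commutes with two further gamma matrices, so it is a multiple of the identity. The Gram matrix of $e_1$ and $xe_2$,

$$\begin{pmatrix}1&z_1\\\bar z_1&|x|^2\end{pmatrix}$$

must then be constant on $\Sigma$ up to a factor. Thus $z_1$ is constant and $\Sigma$ lies in an $\mathbb R^4$, which is excluded.

Hence $a=0$ and $R=0$. The vector $K$ is real and nilpotent, so in a suitable conformal frame it is a translation. It annihilates $\epsilon$, which gives $K\eta=0$ and therefore $\eta=0$. The constant matrix $\epsilon$ is invertible because $\det\epsilon_\pm\neq0$.

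**Step 3.** *The surface is of type $\mathbb R$.*

Define the constant vectors $V_I=i\epsilon\rho_I\Omega\epsilon^T$. The identity

$$\mathrm{Pf}(sK+m^IV_I)=(s^2+m^Im^I)\det\epsilon$$

shows that $K,V_1,\dots,V_5$ are orthogonal and have equal length. On $\Sigma$ we have $n^IV_I=i(\det\epsilon_+\,\partial x-\det\epsilon_-\,\bar\partial x)$. This is the real tangent vector obtained by rotating $K$ through a right angle.

Since $n$ spans at least four dimensions, four orthonormal combinations of the $V_I$ are real, and then so is the fifth. Thus $\Sigma$ is a cylinder along $K$, and $n$ is the unit tangent of its cross-section in the frame $V_I/|K|$. This completes the classification.

## 5 The Number of Preserved Supercharges

We now turn to the counting problem raised in [8].

> **Counting.** A smooth connected BPS surface preserves 1, 2, 3, 4 or 16 of the 32 supercharges. It preserves 16 exactly when it is round and $n$ is constant. All five values occur.

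### 5.1 The upper bound

If $\kappa$ and $dn$ vanish everywhere, section 4.1 gives $\dim\mathcal S=16$. Otherwise we restrict to an open set where one of them is nonzero, which can only enlarge $\mathcal S$, and prove that $\dim\mathcal S\le4$. This has already been done for the cases of sections 4.1 and 4.2.

For the other cases we use the fact that a nonconstant homogeneous polynomial on a complex space of dimension at least two has a nontrivial zero.

*Section 4.3, with $\Sigma$ not in an $S^4$.* Every nonzero element of $\mathcal S_1$ satisfies (4.2), so the quadratic form $q_{12}$ has no nontrivial zero on $\mathcal S_1$. The same argument applies to $\mathcal S_2$. Hence $\dim\mathcal S\le2$.

*Section 4.3, with $\Sigma\subset\mathbb R^4$.* Each $\mathcal S_t$ splits further into sectors $\mathcal S_{st}$, $s=1,2$, according to the charge under the transverse rotation. On $\mathbb R^4$ this charge is the four-dimensional chirality. The matrices $\kappa$ and $\beta$ respect these splittings, and we call their diagonal entries $\kappa_s$ and $\beta_t$. After shrinking, each entry vanishes identically or nowhere.

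In $\mathcal S_{st}$ the blocks $\epsilon_\pm$ reduce to numbers, which are generically nonzero for a nonzero solution. Equation (2.5) becomes $\kappa_s\epsilon_+=\epsilon_-\beta_t$, and there are three possibilities.

- If exactly one of $\kappa_s,\beta_t$ vanishes, then $\mathcal S_{st}=0$.
- If neither vanishes, all solutions are pointwise proportional, and (T2) gives $\dim\mathcal S_{st}\le1$.
- If both vanish, consider evaluation at a point of $\Sigma$, which has rank at most 2. Once that point is sent to infinity, the kernel consists of constant $2\times2$ matrices. All nonzero ones are invertible, so the kernel has dimension at most one and $\dim\mathcal S_{st}\le3$.

At most one $\kappa_s$ and at most one $\beta_t$ can vanish. The total dimension is therefore bounded by $1+1+1+1$, by $1+1$, or by $3+1$.

*Section 4.4.* We split $\mathcal S$ by the charge under a rotation transverse to an $S^4\supset\Sigma$. In each of the two sectors the columns lie in a fixed four-dimensional subspace of $\mathbb T$. For a nonzero solution they form a basis of it, so their determinant has no nontrivial zero. Hence $\dim\mathcal S\le2$.

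*Section 4.5.* For type $\mathbb R$ the map $n$ is not an immersion, so every nonzero solution has $|\det\epsilon_+|=|\det\epsilon_-|$. By Step 2, at each point of $\mathbb R^6$ a solution is either invertible or zero.

Let $\epsilon$ be the constant solution and $\epsilon'=\epsilon_0'+x\eta'$ any other. At each $x$ some combination $\epsilon'(x)-t\epsilon$ is singular, hence zero. So $\epsilon'(x)\in\mathbb C\epsilon$ for all $x$. If $\eta'\ne0$, the map $x\mapsto x\eta'$ would embed $\mathbb R^6$ in a complex line. Thus $\eta'=0$ and $\dim\mathcal S=1$.

### 5.2 Examples

**One supercharge.** Take type $\mathbb R$ with an analytic curve spanning at least four dimensions. This falls under section 4.5, so $\dim\mathcal S=1$.

**Two and four supercharges.** Consider the Legendrian surfaces

$$z_k=r_ke^{i\theta_k},\qquad r_k>0,\qquad\sum_kr_k^2=1,\qquad\sum_kr_k^2\theta_k=0\tag{5.1}$$

They close up into tori when the $r_k^2$ are rational. Their Legendrian angle is $\theta_1+\theta_2+\theta_3$ plus a constant. The seven functions $1,e^{\pm i\theta_k}$ are distinct characters, so the surfaces lie in no round $S^4$.

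If the radii are not all equal, $n$ is not constant and $\dim\mathcal S=2$ by sections 3.2 and 5.1. If they are equal, $n$ is constant and (3.2) gives one solution for each sign in $T\psi=\pm\psi$. Then $\dim\mathcal S=4$ by section 4.1. Both solutions are non-null, so this torus is also of type $\mathbb O$.

None of the surfaces (5.1) is conformally equivalent to one of the four types of [3]. Types $\mathbb H$ and S lie in an $S^4$, and so does type $\mathbb R$ when $n$ is confined to a great circle. Type $\mathbb C$ requires constant $n$ and a null solution of $T\psi=\pm\psi$.

**Three supercharges.** Consider the Veronese surface in the unit sphere of traceless symmetric $3\times3$ matrices,

$$x=\sqrt{3/2}\,\left(yy^T-\tfrac13\right)\in S^4,\qquad n=(y,0,0),\qquad y\in S^2\tag{5.2}$$

It is invariant under a diagonal $SU(2)$, and each of the four sectors of supercharges transforms as $\mathbf 4\otimes\mathbf 2=\mathbf 3\oplus\mathbf 5$.

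The stabilizer of $y$ rotates the tangent plane with weight 1 and the normal plane in $S^4$ with weight 2. The spinors of one chirality therefore have weights $\pm\frac32$, and the two weight lines are the eigenlines of $T$. The eigenlines of $N$ have weights $\pm\frac12$. We choose the pair of columns for which weights of equal sign have equal eigenvalues of $T$ and $N$.

In this sector, the components of $\epsilon(x)$ which violate (2.3) have weight $\pm2$. They are absent for the triplet, which therefore solves (2.3) at every point. Since $\mathcal S$ is a sum of triplets and quintets of total dimension at most four, $\dim\mathcal S=3$.

The map (5.2) covers $\mathbb{RP}^2$ twice, with opposite orientation and coupling on the two sheets. By analyticity the same count holds on any embedded patch.

## 6 Conclusions and Perspectives

We have solved the Killing spinor equation for smooth bosonic Wilson Surfaces in the Euclidean $(2,0)$ theory. Besides the four known classes, there are pseudoholomorphic curves in $S^6$ and Legendrian surfaces in $S^5$, and locally nothing else. For both new classes the anomaly depends only on the Euler characteristic and the area. Apart from the half-BPS sphere and plane, no smooth connected surface preserves more than four supercharges. Smoothness is essential here, since the crease of [3] preserves eight.

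Some questions lie outside our analysis. We have not studied how pieces of different types can be joined in a smooth but non-analytic surface. We have not treated timelike surfaces, complex scalar couplings, or the supersurfaces with nonzero fermionic coordinates introduced in [8]. It would also be interesting to find the M2-branes dual to the tori (5.1), and to extend the calibrations of [10] to the two new classes.

## A Properties of Twistors

**Proof of (T1).** A twistor with $\pi=0$ is null and vanishes only at infinity. For $\pi\ne0$, the map $x\mapsto x\pi$ is a real-linear isomorphism from $\mathbb R^6$ onto $\{\omega:\pi^T\omega=0\}$. Hence $\psi$ has exactly one zero if it is null, and none otherwise. In the second case a translation makes $\omega$ proportional to $\bar\pi$, and a rotation makes both proportional to $e_1$. A dilatation and the rotation $\mathrm{diag}(e^{it},e^{-it},1,1)$ adjust their relative modulus and phase.

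**Proof of (T2).** Points of $S^6$ are null rays $X$ in $\mathbb V$, and the zeros of $\xi$ obey $\xi X=\lambda X$. For two distinct zeros, antisymmetry gives $(\lambda+\lambda')X\cdot X'=0$ with $X\cdot X'\ne0$. Using three zeros we find $\lambda=0$. Thus $\xi$ annihilates the span of the surface in $\mathbb V$.

If the surface is not round, this span is Lorentzian of dimension at least 5, so $\xi$ lies in an $\mathfrak{so}(3,\mathbb C)$. On $\mathbb C^4\otimes\mathbb C^2$ it has rank 8 unless it is nilpotent, in which case its image is $\mathbb C^4\otimes u$. A span of dimension 6 or more would give $\xi\in\mathfrak{so}(2,\mathbb C)$, which has no nonzero nilpotent elements. The surface therefore lies in an $S^3$. The last statement follows because $\psi\wedge\psi'$ has rank 2 for independent twistors, by (2.2).

**Proof of (T3).** We map $S^5$ to the hyperplane orthogonal to $x_0=\mathrm{diag}(\tau,\tau)$, and define $(j\psi)(x)=x_0\overline{\psi(x')}$, where $x'$ is the mirror image of $x$. The Clifford relation $x\bar y+y\bar x=-2\,x\cdot y$ gives $x_0\bar x'=-x\bar x_0$, so $j\psi$ is a twistor. The matrix $x_0$ is unitary and antisymmetric, which gives $j^2=-1$ and the statements on orthogonality and norm. For a plane inside the hyperplane, applying the Clifford relation twice gives $x_0\bar T=-Tx_0$. Hence $j$ anticommutes with $T$.

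## B Surfaces without Scalar Coupling

Without the scalar term, (2.3) has no nonzero solutions because $T$ is invertible. In Minkowski signature the corresponding equation, studied in [8] for constant spinors, is $\gamma_{\mu\nu}\partial_1x^\mu\partial_2x^\nu\,\epsilon=0$. Its general solution is elementary.

The square of the matrix is minus the determinant of the induced metric, so the tangent plane must be degenerate. It is spanned by a null vector $k$ and a unit spacelike vector $e\perp k$. Since $e\cdot\gamma$ is invertible, the equation reduces to $(k\cdot\gamma)\epsilon=0$.

Two null vectors annihilating the same nonzero spinor are orthogonal, hence parallel. For constant $\epsilon$ the direction of $k$ is therefore constant. The BPS surfaces are thus the cylinders along $k$ over arbitrary spacelike curves in a hyperplane $k\cdot x=\text{const}$. Each preserves exactly 8 of the 16 constant spinors.
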